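\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\renewcommand{\theenumi}{\roman{enumi}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\newcommand*{\Ptens}{\mathbin{\widehat\otimes}}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\N}{\mathbb N}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\EE}{\mathbb E}
\newcommand*{\PP}{\mathbb P}
\newcommand*{\cS}{\mathscr S}
\newcommand*{\la}{\langle}
\newcommand*{\ra}{\rangle}
\newcommand*{\eps}{\varepsilon}

\begin{document}
\title[Amenable and contractible Fr\'echet algebras]%
{Amenable nuclear Fr\'echet algebras,\\ contractible Fr\'echet algebras,\\
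and the Wedderburn theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Fr\'echet algebras of bidimension zero without assuming local
$m$-convexity. We prove a Wedderburn theorem: a Fr\'echet algebra with the
approximation property is contractible if and only if it is amenable and is a
Schwartz space, and it is then a semisimple completion of a direct sum of full
matrix algebras. We classify all amenable nuclear Fr\'echet algebras up to
topological isomorphism. Next we show that without the approximation property
the theory fails even for commutative algebras, in contrast to the theorem of
Taylor and Helemskii. There is an infinite-dimensional commutative contractible
Fr\'echet--Schwartz algebra in which every nonzero ideal is dense, and every
separable commutative Fr\'echet algebra is a closed subalgebra of a commutative
contractible one.
\end{abstract}
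\maketitle

\section{Introduction}

The two basic conditions of homological triviality for a topological algebra $A$
concern its unitization $A_+$. The algebra is \emph{contractible} if $A_+$ is a
projective bimodule, and \emph{amenable} if $A_+$ is a flat bimodule
\cite{T,X1}. For Banach algebras the second condition is equivalent to
Johnson's amenability \cite{J,HS}. In pure algebra, the complex algebras
satisfying the first condition are the finite products of full matrix algebras.
The problem of finding the topological form of this Wedderburn theorem goes back
to Taylor \cite{T}, who showed that a contractible Banach algebra with the
approximation property is finite-dimensional. For Fr\'echet algebras the following
is known (see \cite[IV.5.27]{X1} and \cite[Theorem 5]{Sel}).

\begin{theorem}[Taylor, Helemskii, Selivanov]
\label{thm:THS}
Let $A$ be a contractible, locally $m$-convex Fr\'echet algebra. If $A$ is
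commutative, or if $A$ is semiprime and has the approximation property, then $A$
is a Cartesian product of full matrix algebras.
\end{theorem}

Fragoulopoulou \cite{Frag} obtained the same conclusion for locally
$C^*$-algebras; see also \cite{EH}. As for amenability, Pirkovskii
\cite{Pir_flat} proved that the amenable locally $m$-convex Fr\'echet algebras
are the reduced inverse limits of amenable Banach algebras.

Local $m$-convexity is a real restriction here. The holomorphic functions on the
unit disc form a contractible nuclear Fr\'echet algebra under the Hadamard
product, and it is not a product of matrix algebras. This is an instance of the
next result \cite{Pir_weak,Pir_Kothe}.

\begin{theorem}[Pirkovskii]
\label{thm:Pir}
For a metrizable K\"othe sequence algebra, amenability, contractibility, and the
existence of an identity are equivalent.
\end{theorem}

Other classes of sequence algebras are treated in \cite{PP,Pisz}. As far as we
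know, there has been no structure theorem for general contractible Fr\'echet
algebras, even commutative or nuclear ones. We prove such a theorem and show
where it stops being true.

\begin{theorem}
\label{thm:Wed}
A Fr\'echet algebra $A$ with the approximation property is contractible if and
only if it is amenable and is a Schwartz space. In this case there is an at most
countable family $(z_i)_{i\in I}$ of pairwise orthogonal central idempotents such
that
\begin{enumerate}
\item each $A_i=Az_i$ is a full matrix algebra;
\item $\bigoplus_i A_i$ is dense in $A$, and the map $A\to\prod_i A_i$ is injective;
\item each closed two-sided ideal is the closure of the sum of the $A_i$ that it contains.
\end{enumerate}
\end{theorem}

For nuclear algebras we also determine the topology.

\begin{definition}
\label{def:Kothe}
Let $I$ be an at most countable set and $n=(n_i)_{i\in I}$ a family of positive
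integers. Let $P=(p^{(k)})_{k\in\N}$ be an increasing sequence of nonnegative
functions on $I$ with no common zero, such that
\begin{equation}
\label{K}
p^{(k)}\le (p^{(k+1)})^2,\qquad \sum_i n_i\,p^{(k)}_i<\infty\qquad (k\in\N).
\end{equation}
The \emph{matrix K\"othe algebra} $\Lambda(n,P)$ consists of all
$a\in\prod_i M_{n_i}(\CC)$ for which the seminorms
$\sum_i\|a_i\|\,p^{(k)}_i$ are finite. Here $\|\cdot\|$ is the operator norm.
\end{definition}

\begin{theorem}
\label{thm:nuc}
For a nuclear Fr\'echet algebra $A$, the following are equivalent:
\begin{enumerate}
\item $A$ is amenable;
\item $A$ is contractible;
\item $A$ is topologically isomorphic to some $\Lambda(n,P)$.
\end{enumerate}
Every $\Lambda(n,P)$ is nuclear. The family $n$ and the K\"othe space $\lambda(P)$,
taken up to a common bijection of the index set, form a complete invariant.
\end{theorem}

The commutative part of Theorem~\ref{thm:THS} needs no approximation property,
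so one might expect the same of Theorem~\ref{thm:Wed}. This is far from true.

\begin{theorem}
\label{thm:simple}
There is an infinite-dimensional commutative contractible Fr\'echet--Schwartz
algebra whose only closed ideals are $0$ and the whole algebra. In particular, it
is an integral domain and has no continuous characters.
\end{theorem}

\begin{theorem}
\label{thm:univ}
Every separable commutative Fr\'echet algebra is topologically isomorphic to a
closed, complemented subalgebra of a commutative contractible Fr\'echet algebra.
\end{theorem}

The difficulty in the positive results is that $A$ need not have any nonzero
continuous homomorphism to a Banach algebra a priori, so the Arens--Michael
decomposition used in \cite{Pir_flat} is of no help. Nor is the group of
invertible elements open. As in the Banach case \cite{T,Oz}, the approximation
property gives many compact multipliers, but they might all be quasinilpotent.
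We exclude this by a trace computation.

Here is the plan of the paper. Section~\ref{sect:prelim} fixes the notation. In
Section~\ref{sect:Schwartz} we use the locally bounded approximate identities of
\cite{Pir_flat} to show that amenable Fr\'echet--Schwartz algebras are
contractible. Theorem~\ref{thm:Wed} is proved in Section~\ref{sect:Wed}, and
Theorem~\ref{thm:nuc} in Section~\ref{sect:nuc}. Section~\ref{sect:Gauss}
contains estimates for Gaussian polynomials, from which we derive
Theorems~\ref{thm:simple} and~\ref{thm:univ} in Section~\ref{sect:counter}.

The constructions use two older ideas. The difference of two tensors with equal
traces can be made small by randomization; this comes from the work of Enflo
\cite{En1} and Davie \cite{Da} on the approximation problem. Closed ideals can be
destroyed by forcing approximate inverses one compact set at a time; this comes
from Enflo's work on invariant subspaces \cite{En2}. A complete commutative locally
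convex algebra without proper closed ideals was first found by Atzmon \cite{At}.
The point of Theorem~\ref{thm:simple} is that such an algebra can be a
contractible Fr\'echet algebra. We make no claim about the contractibility
problem for noncommutative Banach algebras.

\section{Preliminaries}
\label{sect:prelim}

All spaces are complex, and $\Gamma(S)$ is the absolutely convex hull of a set $S$.
A \emph{Fr\'echet algebra} is a Fr\'echet space with a jointly continuous
associative product. Its topology can be defined by an increasing sequence of
seminorms such that
\begin{equation}
\label{semi}
\|ab\|_k\le\|a\|_{k+1}\|b\|_{k+1}.
\end{equation}
Products of finitely many bounded sets are bounded.

A Fr\'echet space is a \emph{Schwartz space} if for each continuous seminorm $p$
some $0$-neighborhood is precompact with respect to $p$. Such spaces are
separable, and they are stable under quotients and under the completed projective
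tensor product $\Ptens$. A Fr\'echet space has the \emph{approximation property}
if its identity operator is a limit of finite rank operators, uniformly on compact
sets. Nuclear Fr\'echet spaces are Schwartz spaces with the approximation
property. See \cite{Jar} for these facts.

Let $\pi\colon A\Ptens A\to A$ be the product map. A \emph{diagonal} for a unital
algebra $A$ is an element $d\in A\Ptens A$ with $\pi(d)=1$ and $a\cdot d=d\cdot a$
for all $a\in A$. An algebra $A$ is contractible if and only if $A_+$ has a
diagonal, and if and only if $A$ is unital and has a diagonal
\cite[Chapter IV]{X1}. Contractible algebras are amenable.

Put $A^e=A_+\Ptens A_+^{\mathrm{op}}$. The kernel $I^\Delta$ of the product map
$A^e\to A_+$ is the closed left ideal generated by the elements
$a\otimes1-1\otimes a$, $a\in A$ \cite[VII.2.11]{X1}. We regard a bimodule $X$ as a
right $A^e$-module by $x\cdot(a\otimes b)=bxa$. The Hochschild chain complex of $X$
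ends with
\[
X\Ptens A\Ptens A\xrightarrow{\partial_2}X\Ptens A\xrightarrow{\partial_1}X,
\qquad \partial_1(x\otimes a)=x\cdot(a\otimes1-1\otimes a).
\]
If $A$ is amenable, then for every Fr\'echet bimodule $X$ this sequence is exact
and $\partial_1$ has closed range \cite[VII.2.17]{X1}.

\section{Amenable Schwartz algebras}
\label{sect:Schwartz}

Throughout this section $A$ is an amenable Fr\'echet algebra.

\begin{lemma}
\label{lem:pure}
Let $Z$ be a closed sub-bimodule of a Fr\'echet bimodule $Y$. Suppose that
$z_n\in Z$, $t_n\in Y\Ptens A$, and $z_n-\partial_1t_n\to0$. Then there are
$t'_n\in Z\otimes A$ with $z_n-\partial_1t'_n\to0$.
\end{lemma}
\begin{proof}
Let $q\colon Y\to Y/Z$ be the quotient map. We have $\partial_1(q\otimes1)t_n\to0$.
By exactness and the Open Mapping Theorem, $(q\otimes1)t_n$ differs from a sequence
of boundaries by a null sequence. The maps $q\otimes1$ and $q\otimes1\otimes1$ are
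open surjections, and $\Ker(q\otimes1)$ is the closure of $Z\otimes A$. Hence
$t_n=\partial_2s_n+t'_n+t''_n$ with $t'_n\in Z\otimes A$ and $t''_n\to0$.
Apply $\partial_1$.
\end{proof}

The next lemma gives $I^\Delta$ a right locally bounded approximate identity.
For locally $m$-convex algebras this is due to Pirkovskii \cite{Pir_flat}.

\begin{lemma}
\label{lem:lbai}
For each continuous seminorm $p$ on $A^e$ there is $C>0$ with the following
property. For each finite $F\subset I^\Delta$ there is $w\in1+I^\Delta$ such that
$p(w)\le C$ and $p(xw)\le1$ for all $x\in F$.
\end{lemma}
\begin{proof}
Suppose that for each $n$ the constant $C=n$ fails for a finite set $F_n$. Let $T$
be the disjoint union of the sets $T_n=F_n\sqcup\{*\}$, and let $Y=c_0(T,A^e)$.
Define $y_n\in Y$, supported on $T_n$, by $y_n(*)=1/n$ and $y_n(x)=x$ for
$x\in F_n$. Let $Z$ be the closure of $\sum_n y_nA^e$.

Since $I^\Delta$ is the closure of $\partial_1(A^e\otimes A)$, there are $t_n$ with
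$y_n-\partial_1t_n\to0$. The space $\partial_1(Z\otimes A)$ lies in the closure of
$\sum_m y_mI^\Delta$. So Lemma~\ref{lem:pure} gives finite sums with
$y_n-\sum_m y_me_{mn}\to0$ and $e_{mn}\in I^\Delta$. Restrict to $T_n$ and put
$w=1-e_{nn}$. For large $n$ we get $p(w)\le n$ and $p(xw)\le1$ for all $x\in F_n$,
a contradiction.
\end{proof}

\begin{theorem}
\label{thm:Schwartz}
Every amenable Fr\'echet--Schwartz algebra is contractible.
\end{theorem}
\begin{proof}
Choose seminorms on $A^e$ satisfying \eqref{semi} such that the unit ball of
$\|\cdot\|_{k+1}$ is precompact with respect to $\|\cdot\|_k$. Let $C_k$ be the
constant of Lemma~\ref{lem:lbai} for $\|\cdot\|_k$, and put
$K_k=\{w\in1+I^\Delta:\|w\|_k\le C_k\}$. Let $(x_j)$ be dense in $I^\Delta$.

Put $v_0=1$, and suppose that $v_{n-1}\in1+I^\Delta$ has been chosen. The set
\[
M_n=(K_{n+3}-1)\cup\{x_1,\dots,x_n\}\subset I^\Delta
\]
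contains a finite $\delta$-net $F$ with respect to $\|\cdot\|_{n+2}$.
Lemma~\ref{lem:lbai}, applied to $\delta^{-1}F$, gives $w_n\in K_{n+2}$ with
$\|xw_n\|_{n+1}\le\delta(1+C_{n+2})$ for all $x\in M_n$. Put
$v_n=w_nv_{n-1}\in1+I^\Delta$. If $\delta$ is small enough, then
$\|xv_n\|_n\le2^{-n}$ for all $x\in M_n$.

Now $v_{n+1}-v_n=(w_{n+1}-1)v_n$ and $w_{n+1}-1\in M_n$. Hence $v_n$ converges to
some $v\in1+I^\Delta$, and $I^\Delta v=0$. Thus $v$ is a diagonal for $A_+$.
\end{proof}

\section{The Wedderburn theorem}
\label{sect:Wed}

In this section and the next, $A$ is a contractible Fr\'echet algebra with
diagonal $d$. By Grothendieck's description of $A\Ptens A$ \cite[III.6.4]{Sch},
\[
d=\sum_j\lambda_j\,a_j\otimes b_j,\qquad
\lambda_j\ge0,\quad\sum_j\lambda_j\le1,\quad a_j\to0,\quad b_j\to0.
\]
For every continuous bilinear map $\Phi$ and every $x\in A$ we have
\begin{equation}
\label{move}
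\sum_j\lambda_j\Phi(xa_j,b_j)=\sum_j\lambda_j\Phi(a_j,b_jx).
\end{equation}
It follows that $E(x)=\sum_j\lambda_ja_jxb_j$ is a continuous projection onto the
center. It is linear over the center and preserves each closed two-sided ideal.
For $f\in A^*$ put $u_f=\sum_j\lambda_jf(b_j)a_j$. By \eqref{move},
\begin{equation}
\label{uf}
xu_f=\sum_j\lambda_jf(b_jx)a_j\qquad(x\in A).
\end{equation}

An operator $L$ on $A$ is \emph{nuclear} if $Lx=\sum_l\mu_lg_l(x)y_l$, where
$\mu_l\ge0$ are summable, $(g_l)$ is equicontinuous, and $(y_l)$ is bounded. We
then write $L=\beta\alpha$, where
\[
\alpha\colon A\to\ell^2,\quad x\mapsto(\mu_l^{1/2}g_l(x)),\qquad
\beta\colon\ell^2\to A,\quad\xi\mapsto\sum_l\mu_l^{1/2}\xi_ly_l.
\]
If $\beta'\alpha'$ is another such factorization, of the same or of a different
operator, then $\alpha'\beta$ is a Hilbert--Schmidt operator, as its matrix shows.
The map $\alpha$ embeds the eigenspaces of $L$ for nonzero eigenvalues into those
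of $\alpha\beta$. In particular, these eigenspaces are finite-dimensional.

Let $J$ be the space of central elements $z$ such that $x\mapsto zx$ is nuclear.

\begin{lemma}
\label{lem:J}
If $A$ has the approximation property, then $1\in\overline J$.
\end{lemma}
\begin{proof}
For $f\in A^*$ and $y\in A$, formula \eqref{uf} gives
\[
xE(u_fy)=\sum_{j,k}\lambda_j\lambda_k\,f(b_jxa_k)\,a_jyb_k,
\]
so $E(u_fy)\in J$. Let finite rank operators $T_\nu$ tend to the identity uniformly
on $\{b_j\}$. Then $\sum_j\lambda_ja_jT_\nu(b_j)\to1$, and each of these elements
is a finite sum of elements $u_fy$. Apply $E$.
\end{proof}

\begin{lemma}
\label{lem:trace}
If $f\in A^*$ vanishes on all finite-dimensional two-sided ideals, then $f$
vanishes on $J$.
\end{lemma}
\begin{proof}
Let $z\in J$, and let $L=\beta'\alpha'$ be multiplication by $z$. Consider the
nuclear operator
\[
Tx=\sum_j\lambda_jf(E(a_jx))\,b_j,\qquad T=\beta\alpha.
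\]
Since $z$ is central, \eqref{move} shows that $TL=LT$. The operator
$N=\alpha L\beta=(\alpha\beta')(\alpha'\beta)$ on $\ell^2$ is of trace class, and
\[
\tr N=\sum_j\lambda_jf(E(a_jzb_j))=f(z).
\]
Suppose that $f(z)\ne0$. By Lidskii's theorem \cite{Sim}, $N$ has an eigenvalue
$\mu\ne0$. The map $\alpha L$ identifies $V=\Ker(TL-\mu)$ with $\Ker(N-\mu)$. Thus
$V$ is a nonzero, finite-dimensional, $L$-invariant space, and it contains an
eigenvector $x$ of $L$, say $Lx=\nu x$. Since $\nu Tx=\mu x$, we have $\nu\ne0$ and
$Tx\ne0$.

On the other hand, $M=\Ker(L-\nu)$ is a finite-dimensional two-sided ideal
containing $x$. Hence $E(a_jx)\in M$ for all $j$, and $Tx=0$. This is a
contradiction.
\end{proof}

The following lemma is standard (cf. \cite{Oz}).

\begin{lemma}
\label{lem:fd}
Each finite-dimensional two-sided ideal $M\subset A$ is generated by a central
idempotent and is a direct sum of full matrix algebras.
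\end{lemma}
\begin{proof}
Let $Q$ be a continuous projection onto $M$. By \eqref{move}, the elements
$\sum_j\lambda_ja_jQ(b_j)$ and $\sum_j\lambda_jQ(a_j)b_j$ are a right and a left
identity of $M$. So $M$ has an identity $e$, and $ae=eae=ea$ for all $a\in A$.
The radical of $M$ is then a finite-dimensional ideal of $A$. It is nilpotent and
has an identity, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Wed}]
In view of Theorem~\ref{thm:Schwartz}, we may assume that $A$ is contractible.
By Lemma~\ref{lem:fd}, the minimal finite-dimensional ideals $A_i=Az_i$, $i\in I$,
are pairwise orthogonal full matrix algebras, and $S=\bigoplus_iA_i$ contains all
finite-dimensional ideals. Lemmas~\ref{lem:J} and~\ref{lem:trace} and the
Hahn--Banach theorem show that $1\in\overline S$. Applying $E$, we find finite
linear combinations $c_n$ of the $z_i$ such that $c_n\to1$.

Each $z_i$ occurs in some $c_n$, since $c_nz_i\to z_i$. So $I$ is at most
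countable. The relation $x=\lim c_nx$ gives (ii) and (iii).

Finally, let $U$ be an absolutely convex $0$-neighborhood, and choose a
$0$-neighborhood $V$ with $V^2\subset U$. Given $\eps>0$, take $n$ with
$1-c_n\in\eps V$. Then $V\subset c_nV+\eps U$. The set $c_nV$ lies in a
finite-dimensional space and in a multiple of $U$. Hence $V$ is precompact with
respect to the gauge of $U$, and $A$ is a Schwartz space.
\end{proof}

\begin{remark}
Suppose in addition that $A$ is locally $m$-convex. For a continuous
submultiplicative seminorm $p$, choose $n$ with $p(1-c_n)<1$. If $z_i$ does not
occur in $c_n$, then $z_i=z_i(1-c_n)$, and so $p$ vanishes on $A_i$. Therefore
$A=\prod_iA_i$. This recovers the second part of Theorem~\ref{thm:THS}, with no
assumption of semiprimeness.
\end{remark}

\section{Amenable nuclear Fr\'echet algebras}
\label{sect:nuc}

Suppose now that $A$ is nuclear and contractible, with seminorms as in
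\eqref{semi}. Identify $A_i$ with the algebra of operators on a space $V_i$ of
dimension $n_i$, and let $A$ act on $V_i$ through $A_i$. There is a unique
$w_i\in A_i$ such that $E(x)=\tr(w_ix)z_i$ for $x\in A_i$. Since $\tr w_i=1$, the
matrix $w_i$ has an eigenvalue $\mu_i$ with $|\mu_i|\ge1/n_i$.

For $v\in V_i$ and $\psi\in V_i^*$, let $v\otimes\psi$ be the operator
$u\mapsto\psi(u)v$. Evaluating $E(v\otimes\psi)$, we get
\begin{equation}
\label{rank1}
\sum_j\lambda_j\,a_jv\otimes\psi b_j=\psi(w_iv)z_i .
\end{equation}
Equivalently,
\begin{equation}
\label{rank2}
\sum_j\lambda_j\,\psi(b_ju)\,a_jz_i=u\otimes\psi w_i
\qquad(u\in V_i,\ \psi\in V_i^*).
\end{equation}

\begin{lemma}
\label{lem:sum}
We have $\sum_in_i^r\|z_i\|_k<\infty$ for all $r,k\in\N$.
\end{lemma}
\begin{proof}
Let $f\in A^*$. By \eqref{uf}, the operator $Rx=xu_{f\circ E}$ is nuclear; write
$R=\beta\alpha$. As $A$ is nuclear, $\alpha$ factors through a chain of
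Hilbert--Schmidt operators of any prescribed length. Hence $\alpha\beta$ lies in
every Schatten class. By Weyl's inequality \cite{Sim}, the eigenvalues of $R$,
counted with multiplicity, lie in $\ell^s$ for every $s>0$.

By linearity, \eqref{rank2} gives $\sum_j\lambda_j\tr(yb_j)a_jz_i=yw_i$ for all
$y\in A_i$. Together with \eqref{uf}, this yields
\[
z_iu_{f\circ E}=\sum_j\lambda_jf(E(b_jz_i))a_jz_i=f(z_i)w_i^2 .
\]
Choose $\psi\ne0$ with $\psi w_i=\mu_i\psi$. Then $R$ acts on the
$n_i$-dimensional space $V_i\otimes\psi$ as the scalar $f(z_i)\mu_i^2$. Therefore
$\sum_in_i^{1-2s}|f(z_i)|^s<\infty$ for all $s>0$. Taking $s$ small, we get
$\sum_in_i^r|f(z_i)|<\infty$. In a nuclear space every weakly summable family is
absolutely summable \cite[Section 4.2]{Pie}, and the lemma follows.
\end{proof}

Next we choose matrix units that suit all seminorms at once.

\begin{lemma}
\label{lem:units}
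There are a bounded set $B\subset A$ and systems of matrix units $(e^i_{st})$ in
$A_i$ such that $e^i_{st}\in\mu_i^{-2}Bz_i$ for all $i,s,t$.
\end{lemma}
\begin{proof}
Let $K$ be the closed absolutely convex hull of $\{1\}\cup\{a_j\}\cup\{b_j\}$. It is
compact. Fix $i$, and take $u\ne0$ with $w_iu=\mu_iu$. By \eqref{rank1} with $v=u$,
the set $Ku$ spans $V_i$, so it is the unit ball of a norm $|\cdot|$. Choose
$x\in K$ with $xu=u/|u|$, and a functional $\psi_0$ of norm one with
$\psi_0(u)=|u|$.

By \eqref{rank2}, $u\otimes\psi_0w_i\in Kz_i$. Put $\psi=\psi_0w_i/|u|$.
Multiplying by $x$ on the left, we obtain
\[
u\otimes\psi\in K^2z_i,\qquad\psi(w_iu)=\mu_i^2 .
\]
Let $(v_s)$ be an Auerbach basis of $V_i$ with dual basis $(\psi_t)$, so that all
$v_s$ and $\psi_t$ have norm one. Then $v_s=x_su$ with $x_s\in K$. Composing
\eqref{rank1} with $\psi_t$ gives
\[
\mu_i^2\psi_t=\sum_j\lambda_j\psi_t(a_ju)\,\psi b_j=\psi y_t,\qquad y_t\in K.
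\]
So the matrix units $e^i_{st}=v_s\otimes\psi_t=\mu_i^{-2}x_s(u\otimes\psi)y_t$ lie
in $\mu_i^{-2}K^4z_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nuc}]
Consider first any $\Lambda(n,P)$. By \eqref{K}, it is a unital Fr\'echet algebra.
The family $n_i^2p_i^{(k)}\le(n_ip_i^{(k+1)})^2$ is summable for every $k$, and so
\begin{equation}
\label{gamma}
n_i^2p^{(k)}_i\le\gamma_ip_i^{(k+1)},\qquad
\gamma_i=n_i^2p_i^{(k+1)},\qquad\sum_i\gamma_i<\infty .
\end{equation}
Hence $\Lambda(n,P)$ is a K\"othe space with respect to the matrix entries, and it
is nuclear by the Grothendieck--Pietsch criterion. The series
$\sum_i\sum_se^i_{s1}\otimes e^i_{1s}$ converges absolutely, and its sum is a
diagonal. This proves (iii)$\Rightarrow$(ii). The equivalence of (i) and (ii)
follows from Theorem~\ref{thm:Schwartz}.

(ii)$\Rightarrow$(iii). Take the matrix units of Lemma~\ref{lem:units} and put
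$p^{(k)}_i=\max_{s,t}\|e^i_{st}\|_k$. Then $p^{(k)}_i\le C_kn_i^2\|z_i\|_{k+1}$, so
the second condition in \eqref{K} follows from Lemma~\ref{lem:sum}. The first
follows from $e^i_{st}=e^i_{s1}e^i_{1t}$.

Let $a=\sum_{i,s,t}a^i_{st}e^i_{st}$ be a finite sum, and let $\|a^i\|$ be the
operator norm of the matrix $(a^i_{st})$. By \eqref{gamma},
\[
\|a\|_k\le\sum_in_i^2\|a^i\|p_i^{(k)}\le C\sum_i\|a^i\|p_i^{(k+1)} .
\]
Conversely, $a^i_{st}e^i_{uv}=e^i_{us}ae^i_{tv}$, so
$|a^i_{st}|p^{(k)}_i\le(p_i^{(k+2)})^2\|a\|_{k+2}$. Hence
\[
\sum_i\|a^i\|p^{(k)}_i\le\|a\|_{k+2}\sum_in_i(p_i^{(k+2)})^2\le C\|a\|_{k+2}.
\]
Thus $A$ and $\Lambda(n,P)$ induce the same topology on $\bigoplus_iA_i$, which is
dense in both.

Finally, the blocks of $\Lambda(n,P)$ are its minimal finite-dimensional ideals,
and its center is $\lambda(P)$. The space $\lambda(P)$ in turn determines $P$ up to
equivalence. This proves the last assertion.
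\end{proof}

\begin{example}
Theorem~\ref{thm:Wed} also covers nonnuclear algebras. Give $\N$ the measure
$m(\{i\})=i^{-2}$, and let $A=\bigcap_{r<\infty}L^r(\N,m)$. The unit vectors $z_i$
form a basis. The sign sequences $\eps$ form a compact group in $A$, and the Haar
integral $\int\eps\otimes\eps\,d\eps$ is a diagonal. Since
$\sum_i\|z_i\|_{L^2}=\infty$, Lemma~\ref{lem:sum} shows that $A$ is not nuclear.
\end{example}

\section{Gaussian polynomials}
\label{sect:Gauss}

Let $g_{n,x}$ $(n\ge1,\ 1\le x\le2^n)$ and $g_{0,x}$ $(x\in\N)$ be independent
standard real Gaussian variables. We call $n$ the \emph{generation} of $g_{n,x}$.
Let $R$ be the algebra of complex polynomials in these variables, and let
$\varphi\colon R\to\CC$ be the expectation. From now on $\|\cdot\|_q$ is the
$L^q$-norm. Put
\[
d_n=2^{-n}\sum_xg_{n,x}\otimes g_{n,x}\in R\otimes R\qquad(n\ge1).
\]
We shall complete $R$ so that $d_n$ converges to a diagonal.

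Let $f\ne0$ be a complex polynomial of degree at most $D\ge1$ in any number of
independent standard Gaussian variables. Hypercontractivity
\cite[Theorem 5.10]{Jan} and Markov's inequality give
\begin{equation}
\label{H}
\|f\|_q\le2q^{D/2}\|f\|_2,\qquad
\PP\bigl(|f|>6q^{D/2}\|f\|_2\bigr)\le e^{-q}\qquad(q\ge2).
\end{equation}
The Carbery--Wright inequality \cite[Theorem 8]{CW}, applied to the real or the
imaginary part of $f$, gives
\begin{equation}
\label{CW}
\PP\bigl(|f|\le\eps\|f\|_2\bigr)\le CD\eps^{1/D}\qquad(\eps>0),
\end{equation}
where $C$ is an absolute constant. We also use Wick's formula and the density of
polynomials in $L^q$ for $q<\infty$ \cite[Chapters 1 and 2]{Jan}.

\begin{lemma}
\label{lem:random}
For each $r\in\N$ there is $n(r)$ with the following property. Let $n\ge n(r)$,
let $a$ be a variable of generation less than $n$, and let $Y\subset R$ be a set of
at most $\exp(n^r)$ elements of $L^2$-norm at most $1$. Then there is a set $S$ of
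polynomials in $a$ and in the variables of generations $n$ and $n+1$ such that
\begin{enumerate}
\item $|S|\le\exp(n^2)$, and $\deg s\le2$, $\|s\|_2\le n$ for all $s\in S$;
\item $S$ contains $2^{-n}$, $2^{-n}a$, and $\pi(d_n)-1$;
\item $d_n-d_{n+1}$ and $(a\otimes1-1\otimes a)d_n$ belong to $2\Gamma(S\otimes S)$;
\item $|\varphi(ys_1\cdots s_j)|\le n^{-r}$ whenever $y\in Y$, $1\le j\le r$, and
$s_1,\dots,s_j\in S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $N=2^n$. The letter $C$ denotes constants depending only on $r$. Each tensor in
(iii) has the form $t=\sum_lu_l\otimes v_l$ with at most $3N$ terms. The pairs
$(u_l,v_l)$ are
\[
N^{-1/2}(g_{n,x},\,g_{n,x}),\qquad(2N)^{-1/2}(g_{n+1,x},\,-g_{n+1,x})
\]
for the first tensor, and
\[
N^{-1/2}(ag_{n,x},\,g_{n,x}),\qquad N^{-1/2}(g_{n,x},\,-ag_{n,x})
\]
for the second. Their entries are linear forms $\zeta=\sum_g\zeta_gg$ in the
variables of generations $n$ and $n+1$, with coefficients in $\CC+\CC a$. For two
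such forms put $\la\zeta,\zeta'\ra=\sum_g\zeta_g\zeta'_g$. This is the conditional
expectation of $\zeta\zeta'$ given $a$. For both tensors,
\begin{equation}
\label{tr0}
\sum_l\la u_l,v_l\ra=0 .
\end{equation}

On another probability space take independent standard complex Gaussian variables
$\theta_l$, so that $\EE|\theta_l|^2=1$ and $\EE\theta_l^2=0$. Put
\[
\xi=\sum_l\theta_lu_l,\qquad\eta=\sum_l\bar\theta_lv_l .
\]
For each of the two tensors take $M=N^5$ copies of $(\xi,\eta)$, all independent.
Let $\Xi$ be the resulting family of $4M$ random polynomials, and write $\theta$ for
the whole array of Gaussian coefficients. Let $S^0$ consist of all $u_l$, all $v_l$,
and the three elements in (ii). Each element of $S^0$ has $L^2$-norm at most
$2N^{-1/2}$. We show that $S=\Xi\cup S^0$ has the required properties with
probability tending to $1$ as $n\to\infty$, uniformly in $a$ and $Y$.

For $\zeta\in\Xi$, the quantity $\|\zeta\|_2^2$ is a quadratic polynomial in $\theta$
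of bounded $L^2$-norm. By \eqref{H} with $q=n^{3/2}$, it exceeds $n^2$ with
probability at most $\exp(-n^{3/2})$ for large $n$. A union bound gives (i).

The average of the $M$ copies of $\xi\otimes\eta$ equals
$t+\sum_{l,l'}\eps_{ll'}u_l\otimes v_{l'}$, where $\EE|\eps_{ll'}|^2=1/M$. Thus
$\EE\sum|\eps_{ll'}|\le9N^{-1/2}$, and (iii) follows from Markov's inequality.

It remains to prove (iv). If some $s_i$ lies in $S^0$, then (i), \eqref{H}, and
H\"older's inequality give $\|s_1\cdots s_j\|_2\le Cn^rN^{-1/2}$, which suffices.
So let $\Pi$ be a product of $j$ members of $\Xi$, with repetitions allowed. Let
$\Xi'$ and $\Pi'$ be built in the same way from an independent copy $\theta'$ of
$\theta$.

Take any $\zeta,\zeta'\in\Xi\cup\overline{\Xi'}$, possibly equal. Given $a$, the
mean of $\la\zeta,\zeta'\ra$ over $(\theta,\theta')$ is zero. For members of
different copies this follows from independence. For $\zeta=\zeta'$ it follows from
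$\EE\theta_l^2=0$, and for the two members of one copy it is \eqref{tr0}. Moreover,
given $a$, the terms $\zeta_g\zeta'_g$ are independent. There are at most $3N$ of
them, and their variances are at most $C(1+a^4)N^{-2}$. Hence
$\la\zeta,\zeta'\ra$ has $L^2$-norm at most $CN^{-1/2}$ as a polynomial in
$(\theta,\theta',a)$.

By Wick's formula, applied conditionally on $a$, the number
$\varphi(\Pi\overline{\Pi'})$ is the mean over $a$ of a sum of at most $C$ products
of $j$ such brackets. By H\"older's inequality and \eqref{H},
\[
\EE_{\theta,\theta'}|\varphi(\Pi\overline{\Pi'})|^2\le CN^{-1}.
\]
The left side is the squared norm of $\EE_\theta(\Pi\otimes\overline\Pi)$ in the
Hilbert space tensor square of $L^2$. Pairing this tensor with $y\otimes\bar y$, we
get
\[
\EE_\theta|\varphi(y\Pi)|^2\le CN^{-1/2}\qquad(y\in Y).
\]
Now $\varphi(y\Pi)$ is a polynomial of degree at most $r$ in the real and imaginary
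parts of $\theta$. By \eqref{H} with $q=n^{r+1}$, for large $n$ its modulus exceeds
$n^{-r}$ with probability at most $\exp(-n^{r+1})$. There are at most
$\exp(n^r+Cn)$ pairs $(y,\Pi)$, so a union bound gives (iv).
\end{proof}

Fix a sequence $(a_n)_{n\ge2}$ of variables in which every variable occurs
infinitely often. We require that $a_n$ have generation less than $n$, and that
$a_n\ne g_{0,x}$ for $x>n$. A set satisfying (i)--(iii) of Lemma~\ref{lem:random}
with $a=a_n$ will be called an \emph{$n$-set}.

\begin{lemma}
\label{lem:diag}
Let $\kappa$ be a unital homomorphism from $R$ to a Fr\'echet algebra $A$, with
dense range. Suppose that there are $n$-sets $S_n$, $n\ge n_0$, such that
$\bigcup_nn\kappa(S_n)$ is bounded. Then $A$ is contractible.
\end{lemma}
\begin{proof}
We omit $\kappa$ from the notation. By (iii), the sequences $n^2(d_n-d_{n+1})$ and
$n^2(a_n\otimes1-1\otimes a_n)d_n$ are bounded in $A\Ptens A$. So $d_n$ converges to
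some $d$, and $a\cdot d=d\cdot a$ for every variable $a$. The elements with this
property form a closed unital subalgebra, which must be $A$. By (ii), $\pi(d)=1$.
\end{proof}

The next lemma gives approximate inverses, with bounds that do not depend on the
number of variables.

\begin{lemma}
\label{lem:inverse}
For all integers $D,b\ge1$ and $q\ge2$ there is $c\in\N$ with the following
property. Let $n\ge2$, and let $Z\subset R$ be a set of at most $\exp(n^b)$
polynomials of degree at most $D$ and $L^2$-norm at most $n^b$. Then there is a set
$W\subset R$ of at most $\exp(n^c)$ elements, of $L^q$-norm at most $n^c$, such that
each $x\in\Gamma(Z)$ with $\|x\|_2\ge1/n$ satisfies $\|1-wx\|_q\le n^{-b}$ for some
$w\in W$.
\end{lemma}
\begin{proof}
The integers $c_1,c_2$ below depend only on $D,b,q$. Let $\deg y\le D$ and
$\|y\|_2\ge1/(2n)$. Consider the function equal to $1/y$ where $|y|>n^{-c_1}$ and
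to $0$ elsewhere. For large $c_1$, \eqref{CW} shows that its product with $y$ is
within $n^{-b}/3$ of $1$ in $L^q$. Approximating this function in $L^{2q}$ by a
polynomial, we obtain $w(y)\in R$ with
\[
\|w(y)\|_{2q}\le2n^{c_1},\qquad\|1-w(y)y\|_q\le n^{-b}/2 .
\]

We now use Maurey's sampling argument \cite{Pis}. The set $\Gamma(Z)$ lies in the
convex hull of $Z'=\{0\}\cup\{\pm2z,\pm2iz:z\in Z\}$. Write $x\in\Gamma(Z)$ as the
mean of a random element of $Z'$, and average $m$ independent samples. The mean
square distance of this average from $x$ is at most $4n^{2b}/m$. So some average
$y$ of $m$ elements of $Z'$ satisfies $\|x-y\|_2\le2n^b/\sqrt m$. Take $m=n^{c_2}$
with $c_2$ large. By \eqref{H}, we then have
\[
\|x-y\|_2\le1/(2n),\qquad\|x-y\|_{2q}\le n^{-b-c_1}/4 .
\]
If $\|x\|_2\ge1/n$, then $w(y)$ is defined, and $\|1-w(y)x\|_q\le n^{-b}$. Let $W$
consist of these elements $w(y)$. There are at most $(4\exp(n^b)+1)^m$ of them.
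\end{proof}

\section{Counterexamples}
\label{sect:counter}

We define the topology in Theorem~\ref{thm:simple} by declaring certain
polynomials to be small. A \emph{letter} is a pair $(s,k)\in R\times\Z_+$. It has
\emph{value} $s$, \emph{level} $k$, and \emph{weight} $2^{-k}$. A \emph{word} is a
nonempty finite sequence of letters. Its value is the product of their values, and
its weight is the sum of their weights. A set $G$ of letters is \emph{good} if
$|\varphi(v)|\le1$ for the value $v$ of each word in $G$ of weight at most $1$.
To \emph{add $(s,k)$ with factor $Q$} means to add all the letters
$(Q^{k-l}s,\,l)$, $0\le l\le k$.

We call $G$ \emph{$(m,n,r)$-small} if all its levels are at most $m$ and all its
values lie in $\Gamma(Z)$ for a set $Z\subset R$ such that
\[
|Z|\le\exp(n^r),\qquad\|z\|_{2^{m+1}}\le n^r\quad(z\in Z).
\]
Let $Z^{[m]}$ be the set of products of at most $2^m$ elements of $Z$, including
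the empty product. A word in $G$ of weight at most $1$ has at most $2^m$ letters,
so its value lies in $\Gamma(Z^{[m]})$. By H\"older's inequality, the elements of
$Z^{[m]}$ have $L^2$-norm at most $n^{2^mr}$.

\begin{lemma}
\label{lem:continue}
For all $m,r\in\N$ there is $\nu(m,r)\ge2$ with the following property. Let $G$ be
good and $(m,n_0,r)$-small, where $n_0\ge\nu(m,r)$, and let $1\le Q\le n_0^r$. Then
there are $n$-sets $S_n$, $n\ge n_0$, such that $G$ remains good when all
$(ns,m)$, $s\in S_n$, $n\ge n_0$, are added with factor $Q$.
\end{lemma}
\begin{proof}
We choose the $S_n$ successively. Just before $S_n$ is chosen, all values lie in
$\Gamma(Z_n)$, where
\[
Z_n=Z\cup\{lQ^ms:s\in S_l,\ n_0\le l<n\}.
\]
By \eqref{H}, this set witnesses $(m,n,r')$-smallness for some $r'$ depending only
on $m$ and $r$. Put $Y=n^{-2^mr'}Z_n^{[m]}$. A word of weight at most $1$ that
contains $j\ge1$ of the letters to be added has value $\lambda ys_1\cdots s_j$,
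where
\[
y\in\Gamma(Y),\qquad s_i\in S_n,\qquad j\le2^m,\qquad
|\lambda|\le n^{2^m(r'+1+mr)}.
\]
Choose $r''\ge2^m(r'+1+mr)$, depending only on $m$ and $r$, such that
$|Y|\le\exp(n^{r''})$. Lemma~\ref{lem:random} with $r''$ in place of $r$ gives the
required $S_n$, provided that $n\ge n(r'')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Fix integers $1\le k_m\le m$ such that each positive integer equals $k_m$ for
infinitely many $m$.

\emph{The induction.} Stage $m$ begins with a good set $G_m$ that is
$(m,n_m,r_m)$-small and with a number $Q_m$, where
\[
n_m\ge\nu(m,r_m),\qquad1\le Q_m\le n_m^{r_m}.
\]
We start with $G_1=\varnothing$, $r_1=Q_1=1$, and $n_1=\nu(1,1)$. All letters of
stage $m$ are added with factor $Q_m$. The stage involves a large integer $n>n_m$,
which will be fixed at its end.

First we apply Lemma~\ref{lem:continue}, and we add $(ls,m)$ for $s\in S_l$ and
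$n_m\le l<n$. Call the resulting good set $G'_m$. Its values lie in $\Gamma(Z)$,
where $Z$ is the union of a fixed finite set and of the sets $lQ_m^mS_l$. Hence
there are integers $D\ge1$ and $b\ge2$, independent of $n$, with the following
property. For all large $n$, the set $Z^{[m]}$ has at most $\exp(n^b)$ elements,
each of degree at most $D$ and of $L^2$-norm at most $n^{b-2}$.

Apply Lemma~\ref{lem:inverse} to $Z^{[m]}$ with $q=2^{m+3}$. We get an exponent $c$,
independent of $n$, and a set $W$. For each $x$ in
\[
X_m=\{x\in\Gamma(Z^{[m]}):\|x\|_2\ge1/n\}
\]
choose $w_x\in W$ with $\|1-w_xx\|_q\le n^{-b}$. Now add
\begin{equation}
\label{letters}
(n^{-b-c}w_x,\ k_m)\quad\text{and}\quad(n(1-w_xx),\ k_m)\qquad(x\in X_m),
\end{equation}
and call the result $G_{m+1}$.

Assume that $n\ge Q_m^m$. Then every value added in \eqref{letters} has $L^q$-norm
at most $n^{2-b}\le1$. In a word of weight at most $1$ that contains such a letter,
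the product of these new values has $L^2$-norm at most $n^{2-b}$. The product of
the other values has $L^2$-norm at most $n^{b-2}$. So $G_{m+1}$ is good.

All values of $G_{m+1}$ lie in the absolutely convex hull of
\[
Z\cup\{2n^2\}\cup\{2n^2wz:w\in W,\ z\in Z^{[m]}\}.
\]
By \eqref{H} and H\"older's inequality, $G_{m+1}$ is $(m+1,n,r_{m+1})$-small for
some $r_{m+1}\ge b+c+1$ independent of $n$. We now fix $n$ so large that the above
holds and $n\ge\nu(m+1,r_{m+1})$. We put
\[
n_{m+1}=n,\qquad Q_{m+1}=n^{b+c+1}\ge Q_m .
\]
This completes stage $m$.

\emph{The algebra.} The set $G=\bigcup_mG_m$ is good. Let $U_k$ be the absolutely
convex hull of the values of the words in $G$ of weight at most $2^{-k}$. Then
$U_{k+1}\subset U_k$ and $U_{k+1}^2\subset U_k$. By Lemma~\ref{lem:random}(ii),
nonzero multiples of $1$ and of each variable occur at arbitrarily high levels.
Hence each $U_k$ is absorbing.

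The gauges $p_k$ of the $U_k$ satisfy \eqref{semi}, and $|\varphi|\le p_0$. Let $B$
be the Hausdorff completion of $R$ with respect to these seminorms. It is a
commutative unital Fr\'echet algebra, and $\varphi$ extends to it. The set
\[
J=\{x\in B:\varphi(xB)=0\}
\]
is a closed ideal. Put $A=B/J$. Since $\varphi(f\bar f)>0$ for $0\ne f\in R$, the
algebra $R$ embeds in $A$, and $A$ is infinite-dimensional. We have
$nS_n\subset U_k$ for $n\ge n_k$. So $\bigcup_nnS_n$ is bounded, and $A$ is
contractible by Lemma~\ref{lem:diag}.

\emph{A decomposition.} Let $k_m=k$, and let $Z$ be the set from stage $m$. We
claim that
\begin{equation}
\label{tail}
U_{k+1}\subset\Gamma(Z^{[m]})+Q_{m+1}^{-1}U_k .
\end{equation}
Consider a word of weight at most $2^{-k-1}$. If all its letters belong to $G'_m$,
then its value lies in $\Gamma(Z^{[m]})$. It contains no letter added in
\eqref{letters}, since those have weight at least $2^{-k}$. So in the remaining case
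it contains a letter $(s,l)$ with $l\ge k+1$, added at a stage $m'>m$. Replace this
letter by $(Q_{m'}s,l-1)\in G$. The new word has weight at most $2^{-k}$, and
$Q_{m'}\ge Q_{m+1}$. This proves \eqref{tail}. Since $Z^{[m]}$ is finite and
$Q_m\to\infty$, it follows that $B$, and hence $A$, is a Schwartz space.

\emph{Absence of closed ideals.} Let $x\in B\setminus J$. It suffices to show that
$1\in\overline{xB}$. Choose $y\in R$ with $\varphi(xy)\ne0$. Fix $k\ge1$. After
scaling $x$, we may assume that $p_{k+1}(x)<1$.

Take a large $m$ with $k_m=k$, and let $n=n_{m+1}$, $b$, $c$, $Z$ be as in stage
$m$. Approximate $x$ by an element of $U_{k+1}$ and use \eqref{tail}. We obtain
$x_0\in\Gamma(Z^{[m]})$ with
\[
p_k(x-x_0)\le2/Q_{m+1}.
\]
We have $|\varphi((x-x_0)y)|\le p_k(x-x_0)p_1(y)$, and this tends to $0$ as
$m\to\infty$. Hence for large $m$
\[
\|x_0\|_2\ge\frac{|\varphi(x_0y)|}{\|y\|_2}
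\ge\frac{|\varphi(xy)|}{2\|y\|_2}\ge\frac1n ,
\]
so that $x_0\in X_m$. By \eqref{letters}, the element $w=w_{x_0}$ satisfies
$p_k(w)\le n^{b+c}$ and $p_k(1-wx_0)\le1/n$. Therefore
\[
p_{k-1}(1-wx)\le p_k(1-wx_0)+p_k(w)\,p_k(x-x_0)\le3/n .
\]
As $k$ is arbitrary and $n$ can be arbitrarily large, $1\in\overline{xB}$.

Thus $A$ has no nontrivial closed ideals. The remaining assertions follow, because
annihilators and kernels of continuous characters are closed ideals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Let $B$ be a separable commutative Fr\'echet algebra. Passing to $B_+$, we may
assume that it is unital. Choose a bounded sequence $(b_x)_{x\in\N}$ in $B$ with
dense linear span, and write $T_x=g_{0,x}$. By a \emph{Hermite monomial} we mean a
member of the usual orthonormal basis of $\CC[T_1,T_2,\dots]$.

For $n\ge n_0$, with $n_0$ large, choose integers $r_n\to\infty$ such that
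$4\le r_n\le n$ and $n\ge n(r_n)$. We choose $n$-sets $S_n$ successively by
Lemma~\ref{lem:random}, with $r=r_n$. For $Y$ we take the normalizations of all
nonzero products $hs_1\cdots s_j$, where $h$ is a Hermite monomial in
$T_1,\dots,T_n$ of degree at most $r_n$, $0\le j\le r_n$, and
$s_i\in\bigcup_{l<n}lS_l$. There are at most $\exp(n^4)$ such products.

Let $\sigma$ be a product of $j\ge1$ elements of $\bigcup_nnS_n$, and let $n$ be the
largest index involved. The conditional expectation of $\sigma$ given $(T_x)$ is a
polynomial of degree at most $2j$ in $T_1,\dots,T_n$. It has at most $(n+1)^{2j}$
Hermite coefficients $\varphi(h\sigma)$. If $r_n\ge4j$, then each of them has
modulus at most $C_jn^{2j-r_n}$, by \eqref{H} and Lemma~\ref{lem:random}(iv). For
fixed $j$, only finitely many $\sigma$ have $r_n<4j$. So the sum of the moduli of
the coefficients is bounded by a constant depending only on $j$.

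Put $R'=B\otimes\CC[g_{n,x}:n\ge1]$. Let $\kappa\colon R\to R'$ be the substitution
$T_x\mapsto b_x$, and put
\[
\cS=\kappa\Bigl(\bigcup_nnS_n\Bigr),\qquad\Phi=1\otimes\varphi\colon R'\to B.
\]
Hermite monomials of bounded degree, evaluated at $(b_x)$, form a bounded subset of
$B$. Hence $\Phi(\cS^j)$ is bounded for every $j\ge0$, where $\cS^0=\{1\}$.

Take a decreasing base $(V_k)$ of absolutely convex $0$-neighborhoods in $B$ with
$V_{k+1}^2\subset V_k$. By induction on $k$, choose $c_{k,j}\in(0,1]$ such that
\[
c_{k,j}\Phi(\cS^j)\subset V_k,\qquad c_{k+1,j}\le\min_{i\le2j}c_{k,i},
\]
and put $U_k=\Gamma\bigl(\bigcup_jc_{k,j}V_k\cS^j\bigr)$. These sets are absorbing,
since $B$ and $\cS$ generate $R'$. They decrease, and
\[
U_{k+1}^2\subset U_k,\qquad c_{k,0}V_k\subset U_k,\qquad\Phi(U_{k+1})\subset V_k .
\]
The corresponding Hausdorff completion $A$ of $R'$ is therefore a commutative
Fr\'echet algebra. The map $B\to A$ is continuous, and $\Phi$ is a continuous left
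inverse of it. Finally, $\kappa(R)$ is dense in $A$ and $\cS$ is bounded. So $A$ is
contractible by Lemma~\ref{lem:diag}.
\end{proof}

Applying Theorem~\ref{thm:univ} to $C[0,1]\times\CC[t]/(t^2)$, we see that the
Schwartz property and semisimplicity in Theorem~\ref{thm:Wed} also depend on the
approximation property.

\begin{corollary}
There is a commutative contractible Fr\'echet algebra that has nonzero nilpotent
elements and is not a Montel space.
\end{corollary}

\begin{thebibliography}{99}
\bibitem{At}
Atzmon, A.
{\em An operator on a Fr\'echet space with no common invariant subspace with its
inverse}. J. Funct. Anal. \textbf{55} (1984), 68--77.
\bibitem{CW}
Carbery, A.; Wright, J.
{\em Distributional and $L^q$ norm inequalities for polynomials over convex bodies
in $\mathbb R^n$}. Math. Res. Lett. \textbf{8} (2001), 233--248.
\bibitem{Da}
Davie, A. M.
{\em The approximation problem for Banach spaces}.
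Bull. London Math. Soc. \textbf{5} (1973), 261--266.
\bibitem{EH}
El Harti, R.
{\em Contractible Fr\'echet algebras}.
Proc. Amer. Math. Soc. \textbf{132} (2004), 1251--1255.
\bibitem{En1}
Enflo, P.
{\em A counterexample to the approximation problem in Banach spaces}.
Acta Math. \textbf{130} (1973), 309--317.
\bibitem{En2}
Enflo, P.
{\em On the invariant subspace problem for Banach spaces}.
Acta Math. \textbf{158} (1987), 213--313.
\bibitem{Frag}
Fragoulopoulou, M.
{\em Structure of contractible locally $C^*$-algebras}.
Proc. Amer. Math. Soc. \textbf{129} (2001), 2889--2896.
\bibitem{X1}
Helemskii, A. Ya.
{\em The Homology of Banach and Topological Algebras}. Kluwer, Dordrecht, 1989.
\bibitem{HS}
Helemskii, A. Ya.; Sheinberg, M. V.
{\em Amenable Banach algebras}. Functional Anal. Appl. \textbf{13} (1979), 32--37.
\bibitem{Jan}
Janson, S.
{\em Gaussian Hilbert Spaces}. Cambridge University Press, Cambridge, 1997.
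\bibitem{Jar}
Jarchow, H.
{\em Locally Convex Spaces}. Teubner, Stuttgart, 1981.
\bibitem{J}
Johnson, B. E.
{\em Cohomology in Banach algebras}. Mem. Amer. Math. Soc. \textbf{127} (1972).
\bibitem{Oz}
Ozawa, N.
{\em A remark on contractible Banach algebras}. Preprint arXiv:1110.6216.
\bibitem{Pie}
Pietsch, A.
{\em Nuclear Locally Convex Spaces}. Springer, Berlin, 1972.
\bibitem{Pir_weak}
Pirkovskii, A. Yu.
{\em Weak homological dimensions and biflat K\"othe algebras}.
Sb. Math. \textbf{199} (2008), 673--705.
\bibitem{Pir_Kothe}
Pirkovskii, A. Yu.
{\em Homological dimensions of K\"othe algebras}. Preprint arXiv:0809.0681.
\bibitem{Pir_flat}
Pirkovskii, A. Yu.
{\em Flat cyclic Fr\'echet modules, amenable Fr\'echet algebras, and approximate
identities}. Homology Homotopy Appl. \textbf{11} (2009), no.~1, 81--114.
\bibitem{PP}
Pirkovskii, A. Yu.; Piszczek, K.
{\em Topological amenability and K\"othe co-echelon algebras}.
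Preprint arXiv:2012.08956.
\bibitem{Pis}
Pisier, G.
{\em Remarques sur un r\'esultat non publi\'e de B.~Maurey}.
S\'eminaire d'Analyse Fonctionnelle 1980--1981, Exp.~V, \'Ecole Polytechnique,
Palaiseau, 1981.
\bibitem{Pisz}
Piszczek, K.
{\em Contractibility and countable projective limits}.
Riv. Mat. Univ. Parma \textbf{14} (2023), 1--17.
\bibitem{Sch}
Schaefer, H.
{\em Topological Vector Spaces}. Macmillan, New York, 1966.
\bibitem{Sel}
Selivanov, Yu. V.
{\em Fr\'echet algebras of global dimension zero}.
Algebra (Krasnoyarsk, 1993), 225--236, de Gruyter, Berlin, 1996.
\bibitem{Sim}
Simon, B.
{\em Trace Ideals and Their Applications}, 2nd ed.
Amer. Math. Soc., Providence, RI, 2005.
\bibitem{T}
Taylor, J. L.
{\em Homology and cohomology for topological algebras}.
Adv. Math. \textbf{9} (1972), 137--182.
\end{thebibliography}
\end{document}
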